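\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cA}{\mathcal{A}}

\title{The Probe Complexity of Constructing\\ Sparse Spanners with Constant Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(\alpha,\beta)$-spanner of a graph is a subgraph in which a distance $d$ grows to at most $\alpha d+\beta$. Every $n$-vertex graph has one with $O(n)$ edges, constant $\alpha$ and $\beta=n^{o(1)}$. In the known local computation algorithms (LCAs) for spanners, however, the stretch tends to infinity as the size approaches linear. The known lower bound of $\Omega(\sqrt n)$ probes does not depend on the stretch.

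We show that on graphs of bounded degree the probe complexity of constructing a sparse $(\alpha,n^{o(1)})$-spanner is $n^{1/2+\Theta(1/\alpha)}$, for every sufficiently large constant $\alpha$. The same holds for preserving the distances from a single source up to a factor $\alpha$, with no additive error.

Our LCA keeps $O(n)$ edges and uses $n^{1/2+O(1/\alpha)}\Delta^{O(1)}$ probes, where $\Delta$ is the maximum degree. Conversely, omitting even half of the edges requires $n^{1/2+1/(8\alpha)-o(1)}$ probes. Thus no constant stretch is attainable at the birthday bound. For stretch $1+\eps$ we strengthen the lower bound to $n^{1-O(\eps)}$.
\end{abstract}

\section{Introduction}
A spanning subgraph $H$ of an unweighted graph $G$ is an \emph{$(\alpha,\beta)$-spanner} if
\[
d_H(u,v)\le \alpha\, d_G(u,v)+\beta\qquad\text{for all vertices }u,v .
\]
We call $\alpha$ the \emph{stretch}, and we call the spanner \emph{multiplicative} if $\beta=0$. Graphs of high girth show that multiplicative spanners with $O(n^{1+1/k})$ edges need stretch $\Omega(k)$. Elkin and Peleg~\cite{EP04} discovered that this obstruction concerns only short distances. Once an additive term is allowed, the stretch can be independent of $k$.

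We ask what this stronger guarantee costs in the model of local computation algorithms~\cite{RTVX11,ARVX12}. There the spanner is never written down, and each edge is decided separately after inspecting a small part of the input.

\begin{definition}
An \emph{LCA} receives an edge of $G$ as a query, probes $G$, and answers YES or NO. All queries read the same random tape and share nothing else. Its \emph{output} is the subgraph $H$ of the edges answered YES. Its \emph{probe complexity} is the maximum number of probes made on one query.
\end{definition}

On graphs of maximum degree $\Delta$, Arviv, Chung, Levi and Pyne~\cite{ACLP23}, improving on~\cite{LL18,PRVY19}, obtain $\tO(n^{1+1/k})$ edges and stretch $O(k^2)$ with $n^{2/3-\Theta(1/k)}\Delta^2$ probes. In the other direction, $\Omega(\sqrt n)$ probes are needed just to keep the output connected~\cite{LRR20,PRVY19}. These results leave two basic questions. Can an LCA with sublinear probe complexity combine linear size with constant stretch? And is preserving distances harder than preserving connectivity, in the sense that it needs polynomially more than $\sqrt n$ probes? We answer both positively.

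\subsection{Our Results}
Throughout, $\alpha$ and $\eps$ are constants and $n$ is sufficiently large. We call an LCA \emph{$\eta$-sparsifying} if, on every graph of maximum degree at most $\Delta$ and average degree at least $0.9\Delta$, it omits at least an $\eta$ fraction of the edges in expectation.

\begin{enumerate}
\item There is an absolute constant $C$ such that for all $\alpha\ge C$ and $4\le k\le\log n$, an LCA constructs an $(\alpha,\beta)$-spanner with $O(n^{1+1/k})$ expected edges and $\beta=\alpha(\log k)^{O(\log k)}$, using $n^{1/2+C/\alpha}\Delta^{C}$ probes (Theorem~\ref{thm:upper}). For constant $k$ the additive term is constant. For $k=\log n$ the size is $O(n)$ and $\beta=n^{o(1)}$.
\item For all $\alpha\ge1$, $4\le\Delta\le n^{o(1)}$ and $\beta\le n^{o(1)}$, every $\eta$-sparsifying LCA for $(\alpha,\beta)$-spanners needs $n^{1/2+\eta/(4\alpha)-o(1)}$ probes (Theorem~\ref{thm:lower}).
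\item For stretch $1+\eps$, and $\Delta$ at least a constant depending on $\eps$ and $\eta$, it needs $n^{1-30\eps/\eta}$ probes (Theorem~\ref{thm:near}).
\end{enumerate}

The LCA of Item~1 with $k=\log n$ is $\frac12$-sparsifying once $\Delta$ exceeds an absolute constant. For such $\Delta\le n^{o(1)}$ and all $\alpha\ge C$, the probe complexity of $\frac12$-sparsifying LCAs for $(\alpha,n^{o(1)})$-spanners is therefore
\[
n^{1/2+\Theta(1/\alpha)} .
\]
For constant $\Delta$, both bounds also hold for the single-source problem, where we require $d_H(o,v)\le\alpha\, d_G(o,v)$ for a given vertex $o$ and all $v$. To our knowledge, Item~1 is the first sublinear LCA with linear size and constant stretch on all bounded-degree graphs, and Items~2 and~3 are the first lower bounds for spanner LCAs that exceed $\sqrt n$.

The constants in the two exponents do not match. Our $C$ is large, so the upper bound is sublinear only for large $\alpha$ and for $\Delta$ below a small power of $n$. Whether stretch $1+\eps$ is attainable with $n^{1-\Omega(\eps)}$ probes remains open.

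\subsection{Our algorithms and techniques}
Both directions are governed by one quantity. Deciding whether an edge leads into a different expander takes about $\sqrt n$ probes, by looking for a collision. Deciding this for $s$ nearby edges at once takes about $\sqrt{sn}$ probes. An edge that has examined only $s$ vertices around it cannot rule out that it is essential for a path of length about $\log s$, whose best detour has length about $\log n$. Hence stretch $\alpha$ corresponds to $s=n^{\Theta(1/\alpha)}$.

\subsection{Algorithm for constructing multiplicative spanners}
Our main tool treats graphs of degree $b^{O(1)}$. It keeps about $b^2$ edges per vertex, has stretch $\log_b n+O(1)$, and uses $\sqrt n\,b^{O(1)}$ probes.

As in the distributed algorithm of Derbel, Gavoille, Peleg and Viennot~\cite{DGPV08}, every vertex grows a region. A vertex discards a neighbor whose region meets the region of a neighbor it has kept. If it absorbed the regions of all $b^2$ kept neighbors, regions would reach size $n$. We let it absorb only a random $b$ of them. By a birthday argument, the largest possible number of pairwise disjoint regions still drops by almost $b^2$ in each stage. So the process ends when regions have size about $\sqrt n$.

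Finding the neighbors that are not yet discarded is too expensive to do recursively. A vertex therefore samples from a list that is a constant number of stages out of date. The loss in a stage is the factor by which the list has shrunk in the meantime, and these factors telescope.

\subsection{Algorithm for constructing \texorpdfstring{$(\alpha,\beta)$}{(alpha,beta)}-spanners}
We pick about $n/s$ centers. If $v$ is at distance $j$ from its center, we join that center by a virtual edge to the center of every vertex within distance $j+1$ of $v$. The virtual graphs have degree $s^{O(1)}$, and each center can afford $s^{\Omega(1)}$ paths. The tool above then has stretch $O(\log_s n)$, which is a constant.

To list virtual edges locally, we turn every vertex that lies in too many balls into a center, following Thorup and Zwick~\cite{TZ01}. Vertices far from all centers have small neighborhoods. As in~\cite{LL18,PRVY19,ACLP23}, they simulate a distributed construction.

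\subsection{The lower bounds}
We chain many random blocks so that errors accumulate beyond $\beta$, as Pettie~\cite{Pet10} does for distributed algorithms. Consecutive blocks are joined by an edge switch, the device behind the $\Omega(\sqrt n)$ bounds~\cite{LRR20,PRVY19}. The entrance and the exit of each block are the ends of a short planted path, and we show that its middle edge looks like a random edge.

With more than $\sqrt n$ probes the algorithm sees many cycles, so we cannot argue that its view is a forest. We show instead that the small part of the view lying beyond the entrance and the exit is a forest. That part can be moved into the adjacent blocks by permuting IDs.

\subsection{The number of random bits}
Our algorithms use a tape of independent random bits, and we make no attempt to shorten it. The lower bounds allow unlimited shared randomness and computation, and probes to arbitrary vertices.

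\subsection{Related work}
Levi, Ron and Rubinfeld~\cite{LRR20} introduced the local construction of sparse spanning subgraphs. Lenzen and Levi~\cite{LL18} achieved $(1+\eps)n$ edges with $\tO(n^{2/3})\poly(\Delta/\eps)$ probes and stretch $\log^2 n\cdot\poly(\Delta/\eps)$. Parter, Rubinfeld, Vakilian and Yodpinyanee~\cite{PRVY19} and Arviv et al.~\cite{ACLP23} developed this into the $O(k^2)$-spanners above, and also treated stretch $3$ and $5$ in dense graphs. Bodwin and Fleischmann~\cite{BF24} construct sparse spanning subgraphs of arbitrary graphs with $\tO(n)$ probes. On bounded-degree expanders $\tO(\sqrt n)$ probes suffice, with logarithmic stretch~\cite{LMT24,PW26}. For $(\alpha,\beta)$-spanners outside the LCA model see~\cite{EP04,TZ06,Pet09,CL26}.

\section{Preliminaries}
The input is a simple undirected graph $G=(V,E)$ with IDs in $[n]$ and maximum degree at most $\Delta$. The algorithm knows $n$ and $\Delta$. We use the probes of~\cite{PRVY19,ACLP23}:
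\begin{itemize}
\item a \textbf{degree probe} returns $\deg(v)$;
\item a \textbf{neighbor probe} returns the $i$-th entry of the neighbor list $N(v)$;
\item an \textbf{adjacency probe} returns the position of $u$ in $N(v)$, if there is one.
\end{itemize}
Our algorithms only make \emph{list queries}, each of which reads a whole list $N(v)$. Logarithms are to base $2$ unless indicated. Ties between vertices, pairs and paths are broken lexicographically by ID.

\section{LCA for constructing multiplicative spanners}\label{sec:mult}
This section provides the tool that we later apply to graphs on the centers.

\begin{theorem}\label{thm:mult}
Fix an integer $c\ge1$ and a constant $\tau>0$, and let $b$ be an integer with $n^\tau\le b\le n$. There is an LCA for graphs $\Gamma$ with at most $n$ vertices and maximum degree at most $D=b^c$ that keeps at most $|V(\Gamma)|\,b^2\,\polylog(n)$ edges. With probability $1-O(n^{-3})$ its output is a multiplicative spanner of stretch $2K-1$, where $K=\frac12\log_b n+O(c^2)$, and every edge is decided with $\sqrt n\,b^{O(c^2)}$ list queries. The constants in $O(c^2)$ are absolute.
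\end{theorem}

Set
\[
h=2c+1,\qquad K=\lceil\tfrac12\log_b n\rceil+2c(h+1)+1,\qquad \Lambda=\lceil320\ln n\rceil .
\]
Note that $K$ is bounded by a constant. At the start of stage $i$, each vertex $v$ has a \emph{region} $T_i(v)$, a \emph{rank} $\rk_i(v)$, a set $U_i(v)$ of \emph{unresolved} neighbors, and a partition $\cA_i(v)$ of $U_i(v)$ into \emph{classes}. Initially $T_0(v)=\{v\}$ and $\rk_0(v)=0$. For $i\le0$, the set $U_i(v)=N(v)$ forms a single class. Algorithm~\ref{alg:mult} gives the global construction.

\begin{algorithm}[ht]
\caption{Global algorithm for multiplicative spanners}\label{alg:mult}
For stages $i=0,\dots,K-1$, every vertex $v$ does the following.
\begin{enumerate}
\item For each class $A\in\cA_{i-h}(v)$ draw a \emph{pool}: a sequence of $b^2$ independent uniform \emph{entries} from $A$. Keep the edges from $v$ to all entries.
\item Mark each entry as a \emph{child} with probability $1/b$, and as a \emph{tester} with probability $1/b$, all independently. Call an entry $x$ \emph{fresh} if $T_i(x)$ is disjoint from $T_i(x')$ for all earlier entries $x'$ of its pool.
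\item Let $T_{i+1}(v)$ be the union of $T_i(v)$ and the sets $T_i(x)$ of all children $x$.
\item Let $\rk_{i+1}(v)$ be the maximum of $\rk_i(v)$ and all sums $g+j$ of integers $g,j\ge0$ such that some pool has at least $2^{j+1}\Lambda$ fresh testers $x$ with $\rk_i(x)\ge g$.
\item Let $U_{i+1}(v)$ consist of the $u\in U_i(v)$ for which $T_i(u)$ is disjoint from $T_i(x)$ for every entry $x$ drawn by $v$ in this stage. Form $\cA_{i+1}(v)$ by grouping these $u$ according to $(\rk_0(u),\dots,\rk_{i+1}(u))$.
\end{enumerate}
\end{algorithm}

\subsection{Sparsity}
The largest rank grows by at most $2\log b$ per stage. So a vertex has at most
\[
M=(2K\log b+1)^K=\polylog(n)
\]
classes in each stage, and it keeps at most $KMb^2$ edges.

\subsection{Stretch}
Every class of $\cA_i(v)$ lies inside a class of each earlier partition. We begin with three sampling estimates.

\begin{claim}\label{clm:sample}
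With probability $1-O(n^{-3})$ the following hold for every pool, of every stage $i$ and vertex $v$.
\begin{enumerate}
\item[(a)] It has at most $2b$ children and at most $2b$ testers.
\item[(b)] For all $g$ and $j\ge0$, let $q$ count its fresh entries with $\rk_i\ge g$, and let $y$ count the testers among them. If $y\ge2^{j+1}\Lambda$ then $q\ge2^jb\Lambda$. If $q\ge2^{j+2}b\Lambda$ then $y\ge2^{j+1}\Lambda$.
\item[(c)] Suppose it is drawn from $A$, and let $A'\subseteq A$ be a class of $\cA_i(v)$. If $\mu=b^2|A'\cap U_{i+1}(v)|/|A|$ is at least $\Lambda$, then it has at least $\mu/2$ fresh entries from $A'$.
\end{enumerate}
\end{claim}
\begin{proof}
Items (a) and (b) are Chernoff bounds. For (c), condition on the earlier stages, which determine $A'$ and all sets $T_i$. Fix an integer $z\le n$ with $b^2z/|A|\ge\Lambda$, and draw the entries one by one. While at least $z$ members of $A'$ have regions disjoint from those of all entries so far, the next entry is a fresh entry from $A'$ with probability at least $z/|A|$. If $|A'\cap U_{i+1}(v)|=z$, this condition holds throughout. So the probability that $|A'\cap U_{i+1}(v)|=z$ and fewer than $b^2z/(2|A|)$ such entries appear is at most $e^{-\Lambda/8}\le n^{-40}$. A union bound finishes the proof.
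\end{proof}

The next claim is the birthday argument. Its failure probability is small enough for a union bound over sets of vertices.

\begin{claim}\label{clm:birthday}
Let $X$ be a graph on $x$ vertices with no independent set larger than $a$. Let $\kappa\ge1$ be an integer with $p\kappa\le1$ and $x\ge2a\kappa$. If each vertex is selected independently with probability $p$, the selected set is independent with probability at most $\exp(-p^2\kappa x/16)$.
\end{claim}
\begin{proof}
Let $\nu=p^2\kappa/8$, and let $f(Y)$ be the probability that the selected vertices of $Y$ are independent. We prove $f(Y)\le e^{-\nu(|Y|-a\kappa)}$ by induction on $|Y|$. The case $Y=V(X)$ gives the claim.

The bound is trivial if $|Y|\le a\kappa$. Otherwise some $z\in Y$ has $\kappa$ neighbors in $Y$, since else a greedy independent set would have size at least $|Y|/\kappa>a$. Either $z$ is not selected, or it is selected and these $\kappa$ neighbors are not. Therefore
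\[
f(Y)\le e^{-\nu(|Y|-a\kappa)}\cdot e^{\nu}\bigl(1-p+p(1-p)^\kappa e^{\nu\kappa}\bigr).
\]
Since $\nu\le p/2$ and $p\kappa\le1$, we have $(1-p)^\kappa e^{\nu\kappa}\le e^{-p\kappa/2}\le1-p\kappa/4$. The last parenthesis is thus at most $1-2\nu\le e^{-\nu}$.
\end{proof}

\begin{claim}\label{clm:pack}
With probability $1-O(n^{-3})$, for all $i\le K$ and all integers $g$, every set of vertices with $\rk_i\ge g$ and pairwise disjoint regions $T_i$ has size at most $\Lambda^in4^{-g}$.
\end{claim}
\begin{proof}
This is clear for $i=0$, and for $g\le0$. For the step from $i$ to $i+1$, expose the earlier stages and all of stage $i$ except the child marks. This determines $\rk_{i+1}$. Assume the statement for $i$, and Claim~\ref{clm:sample}(b) for stage $i$.

Fix $g$. If $\rk_{i+1}(w)\ge g>\rk_i(w)$, then for some $j\ge0$ one pool of $w$ contains $2^jb\Lambda$ fresh entries with $\rk_i\ge g-j$. Choose such a $j$, the \emph{type} of $w$, and exactly that many such entries. A pool has $b^2$ entries, so $2^j\le b/\Lambda$.

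Let $W$ be a set of more than $\Lambda^in4^{-g}$ vertices of type $j$. Form a graph $X$ on their $x=2^jb\Lambda|W|$ chosen entries, joining two entries if their regions $T_i$ meet. By induction, $X$ has no independent set larger than $a=\Lambda^in4^{j-g}$. Put $p=1/b$ and $\kappa=\lfloor b/2^j\rfloor\ge b/2^{j+1}$. Then $x>\Lambda ab/2^j\ge2a\kappa$. By Claim~\ref{clm:birthday}, the children are independent in $X$ with probability at most
\[
\exp(-\Lambda|W|/32)\le n^{-10|W|}.
\]
Fresh entries of one pool are never adjacent. So an edge between two children shows that two different members of $W$ have intersecting regions $T_{i+1}$.

Take a union bound over $W$, $g$ and $j$. Except with probability $O(n^{-8})$, a set with $\rk_{i+1}\ge g$ and pairwise disjoint regions $T_{i+1}$ has at most $\Lambda^in4^{-g}$ vertices of each type. It also has at most that many vertices with $\rk_i\ge g$, because $T_i(w)\subseteq T_{i+1}(w)$. There are at most $\log b+2\le\Lambda$ groups in all.
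\end{proof}

\begin{claim}
If the conclusions of Claims~\ref{clm:sample} and~\ref{clm:pack} hold, the stretch is at most $2K-1$.
\end{claim}
\begin{proof}
Every vertex of $T_i(v)$ is joined to $v$ by at most $i$ kept edges. So if $u\in U_i(v)\setminus U_{i+1}(v)$, then $u$ and $v$ are joined by at most $2i+1\le2K-1$ kept edges. It remains to rule out an edge $\{u,v\}$ with $u\in U_K(v)$ and $v\in U_K(u)$.

Given such an edge, let $A_i\in\cA_i(v)$ be the class of $u$, and let $B_i\in\cA_i(u)$ be the class of $v$. Define
\[
m_i=\max\{\rk_i(u),\rk_i(v)\},\qquad
\lambda_i=\frac{|A_{i-h}|}{|A_{i+1}|}\cdot\frac{|B_{i-h}|}{|B_{i+1}|}.
\]
Both fractions are at least $1$, and by telescoping $\prod_{i=0}^{K-1}\lambda_i\le D^{2(h+1)}$. We claim that
\begin{equation}\label{eq:gain}
2^{m_{i+1}-m_i}\ge \frac{b}{16\Lambda\lambda_i}.
\end{equation}
Ranks never decrease, so we may assume that $j=\lfloor\log(b/(8\Lambda\lambda_i))\rfloor\ge0$. By symmetry let $m_i=\rk_i(u)$. Then all members of $A_i$ have $\rk_i=m_i$. Apply Claim~\ref{clm:sample}(c) to $A_i\subseteq A_{i-h}$, where $\mu\ge b^2/\lambda_i\ge2^{j+3}b\Lambda$. The pool has at least $2^{j+2}b\Lambda$ fresh entries from $A_i$. By Claim~\ref{clm:sample}(b), $\rk_{i+1}(v)\ge m_i+j$, which proves~\eqref{eq:gain}.

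Multiplying~\eqref{eq:gain} over all stages and using the choice of $K$, we get
\[
2^{m_K}\ge \frac{b^K}{(16\Lambda)^KD^{2(h+1)}}\ge\frac{b\sqrt n}{(16\Lambda)^K}.
\]
But Claim~\ref{clm:pack}, applied to a single vertex, gives $2^{m_K}\le\Lambda^{K/2}\sqrt n$. This is a contradiction, since $b\ge n^\tau$ and $K$ is bounded.
\end{proof}

\subsection{The local implementation}
The random choices for a pool are indexed by its vertex, its stage and the rank sequence of its class. So the pool can be recomputed from the class. Assume Claim~\ref{clm:sample}(a). Let $t_i$, $r_i$ and $a_i$ be the maximum numbers of list queries needed to compute the regions, the ranks and the partitions of one vertex, respectively, up to index $i$. Then $t_0=r_0=0$, $a_i=1$ for $i\le0$, and
\begin{align*}
t_{i+1}&\le(2bM+1)\,t_i+a_{i-h},\\
r_{i+1}&\le(2bM+1)\,r_i+Dt_i+a_{i-h},\\
a_{i+1}&\le a_i+Dt_i+Dr_{i+1}.
\end{align*}
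In the second line, deciding freshness needs the regions of up to $D$ neighbors, but ranks are needed only for the testers.

Let $B=4bM$. We have $t_i\le B^i$, $r_i\le DB^i$ and $a_i\le3D^2B^i$ for all $i\ge0$, by induction. Indeed, $B^h\ge3D^2$ gives $a_{i-h}\le B^i$, and the three bounds for $i+1$ follow by substitution. To decide $\{u,v\}$ we compute all pools of $u$ and $v$. This takes at most $6D^2B^K=\sqrt n\,b^{O(c^2)}$ list queries, which proves Theorem~\ref{thm:mult}.

\section{LCA for constructing \texorpdfstring{$(\alpha,\beta)$}{(alpha,beta)}-spanners}
We now derive the main upper bound.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for every fixed $\alpha\ge C$ and every $4\le k\le\log n$ there is an LCA with probe complexity $n^{1/2+C/\alpha}\Delta^C$ and the following guarantees. Its output $H$ has $O(n^{1+1/k})$ edges in expectation, with an absolute implied constant. With probability $1-O(n^{-2})$, $H$ is an $(\alpha,\beta)$-spanner with $\beta=\alpha(\log k)^{O(\log k)}$, and $d_H(o,v)\le\alpha\,d_G(o,v)$ for a prescribed source $o$ and all $v$.
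\end{theorem}

\subsection{A construction of small radius}
Far from the centers we use a variant of the hierarchies of~\cite{EP04,TZ06}. We include a proof because we need linear size together with small radius.

\begin{claim}\label{clm:H1}
There are an integer $\beta_1=(\log k)^{O(\log k)}$ and a random subgraph $H_1$ with $O(n^{1+1/k})$ expected edges that is a $(21,\beta_1)$-spanner with probability at least $1-n^{-3}$. Whether an edge belongs to $H_1$ is determined by the random tape and the ball of radius $\beta_1$ around either endpoint.
\end{claim}
\begin{proof}
Let $\xi=n^{1/k}\ge2$ and $L_0=V$. Obtain $L_{i+1}$ by keeping each vertex of $L_i$ independently with probability $q_i=\xi^{-1.5^i/2}$, so that $\mathbb E|L_i|=n\xi^{1-1.5^i}$. Let $t$ be minimal with $1.5^t\ge4k+1$. Then $L_t=\emptyset$ with probability at least $1-n^{-3}$. Put $r_0=0$, $r_1=1$, $r_{i+1}=(i^2+3)r_i$ for $i\ge1$, and $\beta_1=12r_t$.

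For $i<t$, each $a\in L_i$ examines its ball of radius $r_{i+1}-r_i$. If the ball meets $L_{i+1}$, then $a$ adds a shortest path to the nearest such vertex, its \emph{parent}. Otherwise it adds shortest paths to all vertices of $L_i$ in the ball. The locality assertion is immediate. If the ball contains $z$ vertices of $L_i$, the expected number of paths is at most $1+z(1-q_i)^z\le2/q_i$. Since $r_i=i^{O(i)}$, the expected size is at most
\[
2n\xi\sum_{i\ge0}2^{-1.5^i/2}\,r_{i+1}=O(n\xi).
\]

Suppose $L_t=\emptyset$. Follow parents from $a_0(v)=v$ to obtain $a_1(v)\in L_1$, $a_2(v)\in L_2$, and so on. The last index reached is the \emph{level} of $v$, and $d_{H_1}(v,a_i(v))\le r_i$ up to that index. The level of an edge is the smaller level of its endpoints. We show that the ends of a path $P$ whose edges all have level at most $i$ are at distance at most $\alpha_i|P|+12r_i$ in $H_1$, where $\alpha_i=1+12\sum_{j=1}^i j^{-2}<21$.

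Edges of level $0$ belong to $H_1$. For $i\ge1$, cut $P$ into at most $|P|/(i^2r_i)+1$ pieces of length at most $i^2r_i$. Suppose a piece has edges of level $i$. Let $x$ and $y$ be the ends of the shortest subpath containing them all, and let $z$ be a vertex of level exactly $i$ on this subpath. Both $x$ and $y$ have level at least $i$. The vertex $a_i(z)$ has no parent, and it is within distance $2r_i+i^2r_i=r_{i+1}-r_i$ of both $a_i(x)$ and $a_i(y)$. So $H_1$ has a route $x,a_i(x),a_i(z),a_i(y),y$ that is at most $6r_i$ longer than the subpath.

Apply induction before $x$ and after $y$, or to the whole piece if it has no edge of level $i$. A piece of length $l$ then costs at most $\alpha_{i-1}l+24r_{i-1}+6r_i\le\alpha_{i-1}l+12r_i$. Summing over the pieces completes the induction.
\end{proof}

\subsection{The centers}
Let $s=\lceil\max\{\Delta,n^{48/\alpha}\}\rceil\le n$ and $S=\lceil4s\ln n\rceil$. In this section $\poly(s)$ has an absolute exponent.

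Let $Z_0$ contain $o$ and every other vertex independently with probability $1/s$. With probability at least $1-n^{-3}$, every open ball $\{w:d_G(v,w)<d_G(v,Z_0)\}$ has fewer than $S$ vertices, since otherwise $Z_0$ misses the $S$ vertices nearest to $v$. We assume this event.

Let $C_0(w)=\{v:d_G(v,w)<d_G(v,Z_0)\}$. The set of \emph{centers} is
\[
Z=Z_0\cup\{w:|C_0(w)|>sS\}.
\]
As $\sum_w|C_0(w)|\le nS$, we have $|Z|\le|Z_0|+n/s$. Let $\rho(v)=d_G(v,Z)$. If $\rho(v)$ is finite, let $p(v)$ be the nearest center and let $\Out(v)=\{w:d_G(v,w)\le\rho(v)+1\}$. Otherwise let $\Out(v)=\emptyset$. Put $\In(w)=\{v:w\in\Out(v)\}$.

\begin{claim}\label{clm:inout}
Each of $\rho(v)$, $p(v)$, $\Out(v)$ and $\In(v)$ can be computed with $\poly(s)$ probes. In particular, both sets have size $\poly(s)$.
\end{claim}
\begin{proof}
A breadth-first search from $v$ finds its open ball with $O(S\Delta)$ probes, and so tests whether $v\in C_0(w)$. If $v\in C_0(w)$, then by the triangle inequality every shortest path from $v$ to $w$ lies in $C_0(w)$. Hence a search from $w$ either lists $C_0(w)$ or finds more than $sS$ members, with $\poly(s)$ probes. This decides whether $w\in Z$.

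Since $\rho(v)\le d_G(v,Z_0)$, a search from $v$ now finds $\rho(v)$ and $p(v)$. It also finds $\Out(v)$, which lies within two steps of $v$ or of its open ball.

Finally, let $v\in\In(w)$ with $d_G(v,w)\ge2$. Let $w'$ be two steps from $w$ on a shortest path to $v$. Then $d_G(v,w')<\rho(v)$, so $w'\notin Z$ and $v\in C_0(w')$. It therefore suffices to test $w$, its neighbors, and the members of $C_0(w')$ for the non-centers $w'$ within two steps of $w$.
\end{proof}

\subsection{The edge set}
Let $R=23\beta_1$, and call $v$ \emph{remote} if $\rho(v)>R$. For $0\le j\le R$, a \emph{$j$-link} is a pair $(v,w)$ with $\rho(v)=j$ and $w\in\Out(v)$. Let $\Gamma_j$ be the simple graph on $Z$ that has the edge $\{p(v),p(w)\}$ for every $j$-link with $p(v)\ne p(w)$. The first $j$-link giving an edge is its \emph{representative}.

All vertices with center $a$ lie in $\In(a)$. By Claim~\ref{clm:inout}, the links that give edges at $a$ can thus be listed with $\poly(s)$ probes. So with $b=\lceil s^{1/3}\rceil$, the degrees of $\Gamma_j$ are at most $b^c$ for an absolute constant $c$. Theorem~\ref{thm:mult} applies, and for $C$ large enough it has
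\[
3\le K\le\tfrac32\log_s n+O(1)\le\alpha/32+O(1)\le\alpha/16 .
\]

\begin{algorithm}[ht]
\caption{Global algorithm for $(\alpha,\beta)$-spanners}\label{alg:main}
\begin{enumerate}
\item Keep every edge of $H_1$ that has an endpoint $x$ with $\rho(x)>\beta_1$.
\item For each $v$ with $0<\rho(v)<\infty$, keep the edge to its first neighbor on a shortest path to $p(v)$.
\item For $j=0,\dots,R$, run Algorithm~\ref{alg:mult} on $\Gamma_j$ with fresh randomness. For each edge it keeps, with representative $(v,w)$, keep the first shortest path from $v$ to $w$.
\end{enumerate}
\end{algorithm}

Let $H$ be the output of Algorithm~\ref{alg:main}. The neighbor chosen in Step~2 has the same center as $v$, so $d_H(v,p(v))=\rho(v)$.

\subsection{Sparsity and stretch}
Steps~1 and~2 keep $O(n^{1+1/k})$ edges in expectation. Step~3 keeps at most $(R+1)^2|Z|\,b^2\polylog(n)$ edges. This is $o(n)$ in expectation, because $R=n^{o(1)}$, $b^2=O(s^{2/3})$ and $s\ge n^{48/\alpha}$.

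For the stretch we traverse a path in jumps whose length depends on the current vertex, in the spirit of~\cite{EGN22}. Let $\sigma(v)=\beta_1$ if $v$ is remote, and $\sigma(v)=\rho(v)+1$ otherwise. Assume that the stretch guarantees of $H_1$ and of all $R+1$ runs of Algorithm~\ref{alg:mult} hold.

\begin{claim}\label{clm:jump}
If $d_G(v,w)\le\sigma(v)$, then $d_H(v,w)\le8K\sigma(v)$.
\end{claim}
\begin{proof}
If $v$ is remote, $H_1$ joins $v$ to $w$ by at most $22\beta_1$ edges. All vertices of this path have $\rho>\beta_1$, so Step~1 keeps it.

Otherwise $(v,w)$ is a $j$-link for $j=\rho(v)$. Every $j$-link $(v',w')$ has $\rho(w')\le2j+1$. So the ends of a kept edge of $\Gamma_j$ are joined in $H$, through its representative, by at most $j+(j+1)+(2j+1)\le4(j+1)$ edges. The centers $p(v)$ and $p(w)$ are equal or adjacent in $\Gamma_j$. Hence
\[
d_H(v,w)\le j+(2K-1)\cdot4(j+1)+(2j+1)\le8K(j+1).\qedhere
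\]
\end{proof}

Follow a shortest path from $u$ to $w\neq u$, jumping from the current vertex $v$ by $\sigma(v)$ edges, or to $w$ if that is nearer. If the last jump starts at $v$, then Claim~\ref{clm:jump} gives
\[
d_H(u,w)\le8K\bigl(d_G(u,w)+\sigma(v)\bigr).
\]
Since $\sigma(v)\le R+1$, the graph $H$ is an $(\alpha,\alpha(R+1))$-spanner. If $u=o$, then $\sigma(v)\le\rho(v)+1\le d_G(o,v)+1\le d_G(o,w)$. Thus $d_H(o,w)\le16K\,d_G(o,w)\le\alpha\,d_G(o,w)$.

\subsection{The local implementation}
Let $\{x,y\}$ be the query. If $\rho(x)>\beta_1$, the ball of radius $\beta_1$ around $x$ has fewer than $S$ vertices, and likewise for $y$. So Steps~1 and~2 are decided with $\poly(s)$ probes.

If the query lies on a shortest path between the two vertices of a link $(v,w)$, then $v\in\In(x)$ and $w\in\Out(v)$. For each of these $\poly(s)$ candidates we check whether it is a representative whose path contains the query. If so, we query its edge of $\Gamma_{\rho(v)}$ using Theorem~\ref{thm:mult}. A list query to that graph costs $\poly(s)$ probes. The total is $\sqrt n\,\poly(s)\le n^{1/2+C/\alpha}\Delta^C$ for $C$ large enough.

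All events that we assumed hold together with probability $1-O(n^{-2})$. A query that reaches the probe bound is stopped and answered YES, which adds $O(1)$ edges in expectation. This proves Theorem~\ref{thm:upper}.

\section{Lower bound for \texorpdfstring{$(\alpha,\beta)$}{(alpha,beta)}-spanners}
We show that the term of order $1/\alpha$ in the exponent is necessary.

\begin{theorem}\label{thm:lower}
For all $\alpha\ge1$, $\eta\in(0,1]$ and $\delta>0$ there is $\gamma>0$ such that the following holds for $4\le\Delta\le n^\gamma$ and $\beta\le n^\gamma$. Every $\eta$-sparsifying LCA whose output is an $(\alpha,\beta)$-spanner with probability $1-o(1)$ has probe complexity greater than
\[
T=n^{1/2+\eta/(4\alpha)-\delta}.
\]
For constant $\Delta$, the same holds if we require only $d_H(o,v)\le\alpha\,d_G(o,v)$ for a fixed source $o$ and all $v$.
\end{theorem}

Suppose that $T$ probes suffice. We may assume $\delta<\eta/(4\alpha)$, so that $\sqrt n\le T\le n^{3/4}$. Set
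\[
Q=\lceil n^{2\gamma}\rceil,\quad
N=\Bigl\lfloor\frac{n}{(\Delta+1)Q}\Bigr\rfloor,\quad
\lambda=\lfloor(1-\delta)\log_{\Delta-1}N\rfloor,\quad
\ell=\Bigl\lfloor\frac{(\eta-\delta)\lambda}{2\alpha}\Bigr\rfloor,\quad
s=(\Delta-1)^{\ell-4}.
\]
Then $N\ge n^{1-4\gamma}$ and $s\ge N^{\eta/(2\alpha)-\delta}\Delta^{-6}$, so $T^2/(sN)\le n^{12\gamma-\delta}$. For small enough $\gamma$ we have $\ell\ge4$ and
\begin{equation}\label{eq:par}
T^2=o(sN),\qquad Q\ell T=o(N),\qquad \ell\Delta(\Delta-1)^\lambda=o(N),\qquad(\Delta-1)^\ell=o(\sqrt N).
\end{equation}

\subsection{The distribution}
\paragraph{Blocks.}
A \emph{block} has $N$ vertices of each of the colors $0,\dots,\Delta$, and an independent uniform perfect matching between every two colors. It is a random lift of $K_{\Delta+1}$, and is simple and $\Delta$-regular. Let $G_0$ consist of $Q$ independent blocks, padded with $o(n)$ isolated vertices of known IDs.

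Each color has its own range of IDs, and a uniformly random assignment $\pi$ distributes these among the vertices of that color. Neighbor lists are sorted by color. An adjacency probe can then be replaced by one neighbor probe, and degree probes reveal nothing. We expose the matchings edge by edge. While $o(N)$ edges are exposed, a new edge ends at a uniform one of at least $N/2$ vertices.

\paragraph{Planted paths.}
In block $i$ choose a uniform directed edge $e_i$. An \emph{arm} is a non-backtracking walk of $\ell$ edges that continues $e_i$ from one of its ends. It is specified by its sequence of colors, in which each color differs from the preceding two.

Choose a uniform forward arm among those whose last two vertices $y_i,y_i'$ have colors $0,1$. Independently choose a uniform backward arm among those whose last two vertices $x_i,x_i'$ have colors $1,0$. There are at least $s$ choices for each arm, since with five or more colors any first $\ell-4$ steps can be completed. Let $W_i$ be the walk formed by $e_i$ and the two arms. Its end edges are $f_i=\{x_i,x_i'\}$ and $g_i=\{y_i,y_i'\}$.

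\paragraph{Switches.}
To obtain $G$, for each $i<Q$ replace $g_i$ and $f_{i+1}$ by $\{y_i,x_{i+1}\}$ and $\{y_i',x_{i+1}'\}$. Every vertex of a block still has one neighbor of each other color, and
\begin{equation}\label{eq:short}
d_G(x_1,y_Q)\le2\ell Q .
\end{equation}
With probability $O(Q\ell^2/N)=o(1)$ some $W_i$ is not a simple path. In that case we let $G=G_0$, and we disregard this event below.

\begin{claim}\label{clm:detour}
For each $i$, with probability $1-o(1)$, every path in block $i$ from $\{x_i,x_i'\}$ to $\{y_i,y_i'\}$ that avoids $f_i,e_i,g_i$ has more than $\lambda$ edges.
\end{claim}
\begin{proof}
Expose $W_i$, and search from $x_i$ and $x_i'$ to depth $\lambda$ without using the three edges. The search can first enter the forward arm only along a newly exposed edge. It exposes $O(\Delta(\Delta-1)^\lambda)$ edges, and each ends on that arm with probability $O(\ell/N)$. Now use~\eqref{eq:par}.
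\end{proof}

\subsection{The middle edge looks random}
\begin{claim}\label{clm:hide}
For each $1<i<Q$, the LCA omits $e_i$ from $G$ with probability at least $\eta-o(1)$.
\end{claim}
\begin{proof}
Truncate the LCA after $T$ probes on every input. We also let it start by probing all non-backtracking walks of $\ell$ edges that continue the query, and let it skip probes to known edges. This adds $o(\sqrt N)\le T$ probes and changes no answer.

\paragraph{A uniform query.}
Specify a uniform edge by a vertex and the color of its neighbor. The run on $G_0$ is independent of the walks $W_j$. Given $G_0$, each $f_j$ and each $g_j$ is uniform in its matching, so a given vertex lies on a switched edge with probability at most $2/N$. Hence the runs on $G_0$ and $G$ agree with probability $1-O(T/N)$. So the LCA answers NO on a uniform edge of $G_0$ with probability at least $\eta-o(1)$. By symmetry between the blocks, the same holds for the run on $G_0$ with query $e_i$. We call this the \emph{null run}.

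\paragraph{The view beyond the arms.}
Call a probe of the null run a \emph{collision} if it returns a vertex seen before. The expected number of collisions is $O(T^2/N)$. The other probed edges form a forest together with $e_i$, and we root the tree of $e_i$ at this edge. By~\eqref{eq:par}, with probability $1-o(1)$ the initial probes produce no collision. We assume this. Then every possible arm is a downward path, and the subtrees rooted at the ends of different arms are disjoint.

Let $F$ and $F'$ be the subtrees rooted at $y_i'$ and $x_i'$. Given $e_i$, the color sequences of the arms are independent of the null run, and each is uniform among at least $s$ choices. So the expected size of $F\cup F'$ is $O(T/s)$. Likewise, $F\cup F'$ contains an endpoint of a collision edge with probability $O(T^2/(sN))=o(1)$.

Next expose the walks $W_j$ for $j\ne i$. With probability $1-O(Q\ell T/N)$ they are simple paths that avoid all seen vertices.

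Now \emph{copy} $F$ into $G$ as follows. Send $y_i'$ to $x_{i+1}$. If $z$ is sent to $\tilde z$, send each child of $z$ to the neighbor of $\tilde z$ in $G$ that has the child's color. Copy $F'$ in the same way, sending $x_i'$ to $y_{i-1}$. Say that the copying fails if a newly exposed edge ends at a vertex that was already seen or exposed. Until it fails, each step either follows the chain of planted paths away from block $i$, or exposes a new edge. So each step fails with probability $O(T/N)$, and the total probability of failure is $O(T^2/(sN))=o(1)$.

Call the outcome \emph{good} if none of these unlikely events occurs. Then both copying maps are injective, and their images are disjoint from each other and from the seen vertices. Moreover, the only seen edges that leave $F$ and $F'$ are $g_i$ and $f_i$, and no other seen edge is switched.

\paragraph{Moving the view.}
For a good outcome, let $\varphi$ exchange each vertex of $F\cup F'$ with its copy and fix all other vertices. It preserves colors and fixes the ends of $e_i$. It also maps every seen edge of $G_0$ to an edge of $G$. In particular, $g_i$ goes to $\{y_i,x_{i+1}\}$ and $f_i$ goes to $\{x_i,y_{i-1}\}$. Therefore the run on $G$ with IDs $\pi\circ\varphi$ and query $e_i$ has exactly the transcript of the null run, and it gives the same answer.

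Fix the tape, the matchings and the walks. The map $\pi\mapsto\pi\circ\varphi$ is injective on good assignments. Indeed, from $\pi\circ\varphi$ we recover the transcript by running the LCA on $G$. The transcript and the colors of the arms determine $F$ and $F'$ as rooted colored trees. These determine $\varphi$, and hence $\pi$. Since all assignments are equally likely,
\[
\Pr[\text{NO on $e_i$ in $G$}]\ge\Pr[\text{the outcome is good and the null run says NO}]\ge\eta-o(1).\qedhere
\]
\end{proof}

\subsection{Stretch}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $X$ count the indices $1<i<Q$ for which $e_i\notin H$ and the conclusion of Claim~\ref{clm:detour} holds. The error terms above are uniform in $i$, so $\mathbb EX\ge(\eta-o(1))Q$. Since $X\le Q$, some outcome satisfies both the stretch guarantee and $X\ge(\eta-o(1))Q$.

A path from $x_1$ to $y_Q$ crosses every intermediate block from $\{x_i,x_i'\}$ to $\{y_i,y_i'\}$. By~\eqref{eq:short},
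\[
(\eta-o(1))\lambda Q\le\lambda X\le d_H(x_1,y_Q)\le2\alpha\ell Q+\beta\le(\eta-\delta)\lambda Q+o(Q),
\]
which is a contradiction.

For the single-source statement, place the ID of $o$ in the range of a color. Amit and Linial~\cite{AL02,AL06} proved that for fixed $\Delta\ge3$, with probability $1-o(1)$ a random lift of $K_{\Delta+1}$ is $\Delta$-connected and has edge expansion at least a positive constant. As $\Delta\ge4$, deleting two edges leaves at least half of every cut. So the block of $o$ has diameter $O(\log N)$ even after the switches. Hence
\[
d_H(x_1,y_Q)\le\alpha\bigl(d_G(o,x_1)+d_G(o,y_Q)\bigr)\le2\alpha\ell Q+O(\log N),
\]
and we reach the same contradiction.
\end{proof}

\section{Lower bound for \texorpdfstring{$(1+\eps,\beta)$}{(1+epsilon,beta)}-spanners}
For stretch close to $1$, the probe complexity is nearly linear.

\begin{theorem}\label{thm:near}
For all $\eta\in(0,1]$ and $0<\eps<\eta/30$ there are $\Delta_0$ and $\gamma>0$ such that the following holds for $\Delta_0\le\Delta\le n^\gamma$ and $\beta\le n^\gamma$. Every $\eta$-sparsifying LCA whose output is a $(1+\eps,\beta)$-spanner with probability $1-o(1)$ has probe complexity greater than $T=n^{1-30\eps/\eta}$.
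\end{theorem}

Here the ends of a planted path are easy to recognize, but they have almost $n$ possible locations. The blocks are random lifts of an alternation product, a construction used in~\cite{Hes03,AB17}; see also the layered graphs of~\cite{KUV19}. The lift removes all short detours.

\subsection{The distribution}
Let $\theta=2\eps/\eta<1/15$, $\gamma=\theta/2$ and $a=\lfloor(\Delta-1)/2\rfloor$. Take $\Delta_0$ large, so that in particular $a\ge2^{1/\theta}$. By Behrend's theorem~\cite{Beh46}, for large $a$ there are $q\le a^{1+\theta}$ and a set $A\subseteq\mathbb Z_q$ of size $a$ in which $g+g'=2g''$ implies $g=g'=g''$. Let $c$ be the largest integer with $a^c\le n^{1-12\theta}$, and let $M=\lceil a^{9\theta c}\rceil$.

The \emph{base graph} has vertex set $\mathbb Z_q^c\times\mathbb Z_{10c}$. For each \emph{label} $g\in A$, it joins $(z,j)$ to $(z',j+1)$, where $z'$ is obtained by adding $g$ to coordinate $j\bmod c$ of $z$. A \emph{block} replaces each base vertex by $M$ vertices and each base edge by an independent uniform perfect matching. It is $2a$-regular, and its number of vertices is
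\[
10c\,q^cM\le20c\,a^{(1+10\theta)c}\le n^{1-\theta}.
\]
Let $G_0$ consist of as many independent blocks as fit, say $Q\ge\lfloor n^\theta\rfloor$, padded with isolated vertices.

In block $i$ choose a uniform edge $e_i$. Choose an independent uniform label for each of the $c-1$ coordinates that the layer of $e_i$ does not act on. Extend $e_i$ by $c-1$ layers in each direction, using these labels. This gives a path of $2c-1$ edges from $x_i$ to $y_i$ that uses each chosen label twice. To obtain $G$, add the edges $\{y_i,x_{i+1}\}$ at the ends of the neighbor lists. The degrees in $G$ are at most $\Delta$, and their average is at least $0.9\Delta$.

\begin{claim}\label{clm:robust}
For each $i$, with probability $1-o(1)$, every path in block $i$ from $x_i$ to $y_i$ that avoids $e_i$ has more than $2c-1+2\theta c$ edges.
\end{claim}
\begin{proof}
We count the base walks of length at most $2c-1+2\theta c$ between the projections of $x_i$ and $y_i$. Such a walk cannot wrap around the $10c$ layers. So it has $r\le\theta c$ backward steps and $2c-1+r$ forward steps. There are at most $2^{5c}$ patterns of directions.

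Fix a pattern. A coordinate with no backward step is changed either once, by a prescribed amount, or twice, by a total of twice its chosen label. By the choice of $A$, its labels are forced. A coordinate with $r'\ge1$ backward steps has at most $2+2r'$ steps, and its last label is determined by the others. It thus has at most $a^{1+2r'}\le a^{3r'}$ labelings. Altogether there are at most $2^{5c}a^{3\theta c}\le a^{8\theta c}$ walks.

Expose the planted path, and then the lift of one such walk from $x_i$. To reach $y_i$ without using $e_i$, the lift must enter the part of the planted path beyond $e_i$ along a newly exposed edge. At most one vertex of the planted path lies above each base vertex, so this has probability $O(c/M)$. A union bound gives $O(c\,a^{-\theta c})=o(1)$.
\end{proof}

\subsection{Stretch}
\begin{proof}[Proof of Theorem~\ref{thm:near}]
Suppose that $T=n^{1-15\theta}$ probes suffice. The runs on $G_0$ and $G$ agree unless the former meets some $x_j$ or $y_j$. Given $G_0$, each of these vertices is uniform in its block. Given also $e_i$, each of $x_i$ and $y_i$ is uniform among $a^{c-1}\ge n^{1-13\theta}$ vertices. So the two runs agree with probability $1-o(1)$, both for an independent uniform query and for the query $e_i$. The added edges are an $o(1)$ fraction of all edges. Hence, averaged over $i$, the edge $e_i$ is omitted from $G$ with probability at least $\eta-o(1)$.

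Let $X$ count the blocks in which $e_i\notin H$ and the conclusion of Claim~\ref{clm:robust} holds. As before, some outcome satisfies both the stretch guarantee and $X\ge(\eta-o(1))Q$. We have $d_G(x_1,y_Q)=2cQ-1$, while $d_H(x_1,y_Q)\ge2cQ-1+2\theta cX$. Therefore $2\theta cX\le2\eps cQ+\beta$. Since $\beta=o(Q)$, this gives $X\le(\eta/2+o(1))Q$, a contradiction.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB17} A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM}, 2017.
\bibitem{ARVX12} N. Alon, R. Rubinfeld, S. Vardi and N. Xie. Space-efficient local computation algorithms. \emph{SODA}, 2012.
\bibitem{AL02} A. Amit and N. Linial. Random graph coverings I: General theory and graph connectivity. \emph{Combinatorica}, 2002.
\bibitem{AL06} A. Amit and N. Linial. Random lifts of graphs: Edge expansion. \emph{Combin. Probab. Comput.}, 2006.
\bibitem{ACLP23} R. Arviv, L. Chung, R. Levi and E. Pyne. Improved local computation algorithms for constructing spanners. \emph{APPROX/RANDOM}, 2023. arXiv:2105.04847.
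\bibitem{Beh46} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 1946.
\bibitem{BF24} G. Bodwin and H. Fleischmann. Spanning adjacency oracles in sublinear time. \emph{ITCS}, 2024.
\bibitem{CL26} S. Chechik and G. Lifshitz. $(\alpha,\beta)$ spanners and hybrid spanners with nearly tight bounds. arXiv:2609.39617, 2026.
\bibitem{DGPV08} B. Derbel, C. Gavoille, D. Peleg and L. Viennot. On the locality of distributed sparse spanner construction. \emph{PODC}, 2008.
\bibitem{EGN22} M. Elkin, Y. Gitlitz and O. Neiman. Almost shortest paths with near-additive error in weighted graphs. \emph{SWAT}, 2022.
\bibitem{EP04} M. Elkin and D. Peleg. $(1+\eps,\beta)$-spanner constructions for general graphs. \emph{SIAM J. Comput.}, 2004.
\bibitem{Hes03} W. Hesse. Directed graphs requiring large numbers of shortcuts. \emph{SODA}, 2003.
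\bibitem{KUV19} A. Kosowski, P. Uzna\'nski and L. Viennot. Hardness of exact distance queries in sparse graphs through hub labeling. \emph{PODC}, 2019.
\bibitem{LL18} C. Lenzen and R. Levi. A centralized local algorithm for the sparse spanning graph problem. \emph{ICALP}, 2018.
\bibitem{LMT24} R. Levi, M. Medina and O. Tubul. Nearly optimal local algorithms for constructing sparse spanners of clusterable graphs. \emph{APPROX/RANDOM}, 2024.
\bibitem{LRR20} R. Levi, D. Ron and R. Rubinfeld. Local algorithms for sparse spanning graphs. \emph{Algorithmica}, 2020.
\bibitem{PRVY19} M. Parter, R. Rubinfeld, A. Vakilian and A. Yodpinyanee. Local computation algorithms for spanners. \emph{ITCS}, 2019.
\bibitem{PW26} P. Peng and Y. Wang. Local computation algorithms for (minimum) spanning trees on expander graphs. arXiv:2602.07394, 2026.
\bibitem{Pet09} S. Pettie. Low distortion spanners. \emph{ACM Trans. Algorithms}, 2009.
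\bibitem{Pet10} S. Pettie. Distributed algorithms for ultrasparse spanners and linear size skeletons. \emph{Distributed Computing}, 2010.
\bibitem{RTVX11} R. Rubinfeld, G. Tamir, S. Vardi and N. Xie. Fast local computation algorithms. \emph{ICS}, 2011.
\bibitem{TZ01} M. Thorup and U. Zwick. Compact routing schemes. \emph{SPAA}, 2001.
\bibitem{TZ06} M. Thorup and U. Zwick. Spanners and emulators with sublinear distance errors. \emph{SODA}, 2006.
\end{thebibliography}
\end{document}
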